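# A short proof of quasi-replicability in Moonshine for integral group rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnahan and Urano proved that applying a homomorphism of representation rings to the self-dual integral Moonshine module gives a quasi-replicable series of exponent $|G|$. We give a short proof that uses no integral Virasoro Hopf algebra, no Zariski descent, and no structure theory of representation rings. It also lowers the exponent from $|G|$ to a single prime dividing $|G|$.

## 1. Introduction

Let $\mathbb M$ be the Monster, and let $V=\bigoplus_n V_n$ be Carnahan's self-dual integral form of the Moonshine module [C]. We index it so that $V_n$ has conformal weight $n+1$. Thus $V_{-1}=\mathbb Z$, and $V_n=0$ for $n=0$ and for $n<-1$.

For a subring $R\subseteq\mathbb C$ and a subgroup $G\le\mathbb M$, let $\operatorname{Rep}_R(G)$ be the Green ring of $R$-torsion-free $RG$-modules of finite rank. Its operations are direct sum and tensor product. The Adams operations $\psi^k$ are the Newton polynomials in the exterior powers, so that over $\mathbb Q$

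$$\sum_{i\ge0}(-t)^i\,{\textstyle\bigwedge^i}X=\exp\Big(-\sum_{k\ge1}\psi^k(X)\,\frac{t^k}{k}\Big).\tag{1}$$

Let $\operatorname{Rep}^\natural_R(G)$ be the smallest subring that contains the indecomposable summands of all $V_n\otimes R$ and is closed under the $\psi^k$. For a ring homomorphism $\phi:\operatorname{Rep}^\natural_R(G)\to\mathbb C$, put

$$T_\phi=\sum_n\phi(V_n\otimes R)\,q^n .$$

Following [CU, Definition 5.8], a series $f=q^{-1}+\sum_{n\ge0}a_nq^n$ is *quasi-replicable of exponent $N$* if there are series $f^{[m]}$, for $m\ge1$, such that:

- **(Q1)** $f^{[1]}=f$.
- **(Q2)** $f^{[m]}=\frac1m q^{-m}+\text{higher powers of }q$.
- **(Q3)** If $\gcd(m,n)=1$, the $q^n$ coefficient of $f^{[m]}$ equals the $q^{mn}$ coefficient of $f$.
- **(Q4)** The $p^aq^b$ coefficient of $\exp\big(-\sum_m p^mf^{[m]}\big)$ vanishes whenever $(a-1)b$ is coprime to $N$.

For $N=1$ it is understood in (Q4) that $(a-1)b\neq0$, since the constant term of the exponential is $1$.

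**Theorem 1.** *For all $R$, $G$ and $\phi$, the series $T_\phi$ is quasi-replicable of exponent $|G|$. If $G\neq1$, it is even quasi-replicable of exponent $\ell$ for some prime $\ell$ dividing $|G|$.*

We deduce this from the following local identity.

**Theorem 2.** *For a prime $\ell$, define series with coefficients in $\operatorname{Rep}_{\mathbb Z}(G)\otimes\mathbb Q$ by*

$$F_\ell^{[m]}=\frac{q^{-m}}m+\sum_{\substack{n\ge1\\ \ell\,\nmid\,\gcd(m,n)}}\ \sum_{k\mid\gcd(m,n)}\frac1k\,\psi^k(V_{mn/k^2})\,q^n .\tag{2}$$

*If $\ell\nmid(a-1)b$, then the $p^aq^b$ coefficient of $\exp\big(-\sum_m p^mF_\ell^{[m]}\big)$ maps to zero in $\operatorname{Rep}_{\mathbb Z_{(\ell)}}(G)\otimes\mathbb Q$.*

**Series and functions.** The definition in [CU] is worded for holomorphic functions. However, the introduction there states the theorem for the power series $T_\phi$, and the proof checks (Q1)–(Q4) without discussing convergence. Theorem 1 is meant in the same sense. Our $f^{[m]}$ are subseries of those in [CU], so they are holomorphic whenever those are (Section 6). Convergence for arbitrary $\phi$ is proved neither there nor here.

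### Previous work

Borcherds treated ordinary characters in [B92] and the prime-order situation of Modular Moonshine in [B98, B99]. The first sentence of Theorem 1 is the main theorem of Carnahan and Urano [CU, Theorem 5.9], and theirs is the only proof I know of. It has three main components.

1. An integral no-ghost theorem. This uses Borcherds's Hopf algebra $U^+(vir)$ and his index computation [B99], a descent of the $U^+(vir)$-action to $V$, and a Zariski gluing of transverse spaces.
2. An extension of Kostant's Laplacian formula [K] to Borcherds–Kac–Moody algebras over rings.
3. Reiner's theorem on torsion in integral representation rings.

### What is new

We keep Borcherds's strategy of cancelling exterior powers of the Monster Lie algebra where the Laplacian is invertible [B98]. We replace each of the three components by a short direct argument.

1. Integral physical states are produced by a single residue, formula (3), which visibly has no denominators.
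2. The Laplacian is computed from a single commutator, formula (5).
3. A tensor product argument shows that $\phi$ depends on only one prime. This improves the exponent. It also lets us discard every root space that is not known to be a piece of $V$, so $\phi$ is evaluated only on polynomials in the $\psi^k(V_n)$.

No result of [CU], [B98] or [B99] is used.

Several ideas are borrowed. The residue (3) is a version of the DDF operators of string theory [DDF]. Correcting $v\otimes e^\alpha$ by isotropic oscillators goes back to [GT] and is used in [B92, B99, CU]; see [DS] for explicit formulas over $\mathbb R$. Passing from the Leech lattice to $V$ through an elementary abelian subgroup is an idea from [C] and [CU].

## 2. Background

We use the constructions of $V$ and of lattice vertex algebras, and the Monster Lie algebra in characteristic zero. All three are also inputs to [CU].

**(A) Lattice vertex algebras** [B86, DG, M]. Let $K$ be an even unimodular lattice. Its standard integral vertex algebra $V_K$ is generated over $\mathbb Z$ by the vectors $e^\lambda$, $\lambda\in K$, which are primary of weight $(\lambda,\lambda)/2$. It is spanned by the vectors $s\,e^\alpha$, where $s$ is a product of coefficients of series

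$$E_\lambda(z)=\exp\Big(\sum_{j\ge1}\lambda(-j)\,\frac{z^j}{j}\Big),\qquad\lambda\in K .$$

The invariant form with $(\mathbf 1,\mathbf 1)=1$ is integral on $V_K$. We have $(e^\alpha,e^{-\alpha})=\pm1$, and the adjoint of $\lambda(j)$ is $-\lambda(-j)$.

**(B) The form $V$** [C, §3]. The form $V$ is a vertex operator algebra over $\mathbb Z$ with an action of $\mathbb M$. Its invariant form, normalized by $(\mathbf 1,\mathbf 1)=1$, is $\mathbb M$-invariant and unimodular on each $V_n$.

It is constructed from cyclic orbifolds of $V_\Lambda$, where $\Lambda$ is the Leech lattice. For distinct $r,s\in\{2,3,5,7\}$ and $S=\mathbb Z[1/rs,e^{\pi i/rs}]$, the construction gives an isomorphism of vertex operator algebras

$$(V\otimes S)^g\cong(V_\Lambda\otimes S)^\sigma ,$$

where $g\in\mathbb M$ has class $r\mathrm B$ and $\sigma$ is an automorphism of $V_\Lambda\otimes S$. For each such $r$, the Monster has a subgroup $H\cong(\mathbb Z/r)^2$ whose nonidentity elements all have class $r\mathrm B$ [Atlas].

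**(C) The rational Monster Lie algebra** [B92, §§5–7]. Give $\Pi=\mathbb Z^2$ the form $((m,n),(m',n'))=-mn'-m'n$. Give $W=V\otimes V_\Pi$ the negative of the tensor product form. Let $P\subset W\otimes\mathbb Q$ be the space of primary vectors of weight $1$, and let $\mathfrak m$ be $P$ modulo the radical of the form.

Then $\mathfrak m$ is a $\Pi$-graded Lie algebra under $[x,y]=x_{(0)}y$, and $\mathbb M$ acts on it. Its form is symmetric and invariant, and pairs $\mathfrak m_\alpha$ perfectly with $\mathfrak m_{-\alpha}$. It has the following properties, which are unaffected by extension of the ground field.

- We have $\mathfrak m_0=\Pi\otimes\mathbb Q$. For $h\in\mathfrak m_0$, $x\in\mathfrak m_\alpha$ and $y\in\mathfrak m_{-\alpha}$, we have $[h,x]=(h,\alpha)x$ and $[x,y]=(x,y)\alpha$.
- For $(m,n)\ne0$, we have $\dim\mathfrak m_{m,n}=\operatorname{rank}V_{mn}$. Hence $\mathfrak m=\mathfrak n^-\oplus\mathfrak m_0\oplus\mathfrak n^+$, where $\mathfrak n^\pm=\bigoplus_{\pm m>0}\mathfrak m_{m,n}$.
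- The Lie algebra $\mathfrak n^\pm$ is generated by the spaces $\mathfrak m_{\pm1,n}$.

In Sections 3 and 4 we fix a prime $\ell$ and put $\mathcal O=\mathbb Z_{(\ell)}$. We call $\alpha\in\Pi$ *good* if $\alpha\notin\ell\Pi$.

## 3. Root spaces of good degree

Let $B=\mathbb Z[t_1,t_2,\dots]$ with $\deg t_j=j$, and put

$$\rho(z)=z+t_1z^2+t_2z^3+\cdots .$$

For $k\ge1$, let $\delta_k$ be the derivation of $B$ defined by $\delta_k\rho=z^{k+1}\rho'$. It lowers degree by $k$, kills $t_j$ for $j<k$, and sends $t_k$ to $1$.

Let $U$ be a vertex operator algebra over a subring of $\mathbb C$. A *lift* of $v\in U$ is a polynomial $\tilde v\in U\otimes B$ that has constant term $v$ and is killed by all the operators

$$\mathcal L_k=L_k\otimes1+1\otimes\delta_k,\qquad k\ge1 .$$

**Lemma 1.** *Every vector of $V\otimes\mathcal O$ has a unique lift.*

*Proof.* We first prove uniqueness, for any $U$. Suppose that $w\ne0$ has constant term zero and is killed by all $\mathcal L_k$. Its component $w_0$ of lowest degree in $B$ is then killed by all $\delta_k$. But if $k$ is the largest index such that $t_k$ occurs in $w_0$, then $\delta_kw_0=\partial w_0/\partial t_k\ne0$. So lifts are unique. Consequently lifting is linear, commutes with automorphisms of $U$, and preserves weight when $t_j$ is given weight $j$.

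Next we construct lifts. Say that a series $X(z)$ of operators on $U\otimes B$ has *weight $h$* if

$$[\mathcal L_k,X]=z^{k+1}X'+h(k+1)z^kX\qquad(k\ge1).$$

Multiplication by $\rho$ has weight $0$, and multiplication by $\rho'$ has weight $1$. If $u\in U$ is primary of weight $h$, then $Y(u,z)$ has weight $h$. Weights add under products and change sign under inversion. Hence $X=Y(u,z)\rho^n(\rho')^{1-h}$ has weight $1$ for every $n\in\mathbb Z$. This says that $[\mathcal L_k,X]=(z^{k+1}X)'$, so the operator

$$\operatorname{Res}_z\ Y(u,z)\,\rho(z)^n\,\rho'(z)^{1-h}\tag{3}$$

commutes with every $\mathcal L_k$.

The operator (3) preserves $U\otimes B$, because $\rho/z$ and $\rho'$ are units of $B[[z]]$. On setting all $t_j=0$ it becomes the mode $u_{(n)}$. It therefore sends a lift of $v$ to a lift of $u_{(n)}v$. The vacuum is its own lift, and $V_\Lambda$ is generated by primary vectors. So every vector of $V_\Lambda$ has a lift.

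Finally we pass to $V$. Choose $r,s\ne\ell$ in (B). By uniqueness, the lift of a $\sigma$-fixed vector of $V_\Lambda\otimes S$ has $\sigma$-fixed coefficients. Hence every vector of $V\otimes S$ fixed by $g$, or by a conjugate of $g$, has a lift. In the group ring of $H$,

$$r=\sum_{C}\sum_{x\in C}x-\sum_{x\in H}x,$$

where $C$ runs over the $r+1$ subgroups of order $r$. Since $r$ is invertible in $S$, these fixed vectors span $V\otimes S$. Thus each $v\in V$ has a lift over $S$.

The ring $S$ is free over $\mathbb Z[1/rs]\subset\mathcal O$, with a basis containing $1$. So there is an additive map $S\to\mathcal O$ sending $1$ to $1$. Applying it to the scalars gives a lift of $v$ over $\mathcal O$. ∎

Let $\mathfrak p\subset\mathfrak m$ be the image of $P\cap(W\otimes\mathcal O)$. It is a graded, $\mathbb M$-stable Lie $\mathcal O$-subalgebra. It is finitely generated in each degree, and the form is $\mathcal O$-valued on it.

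**Lemma 2.** *If $\alpha=(m,n)$ is good, then $\mathfrak p_\alpha\cong V_{mn}\otimes\mathcal O$ as $\mathcal O\mathbb M$-modules, and $\mathfrak p_\alpha$ and $\mathfrak p_{-\alpha}$ are mutually dual lattices.*

*Proof.* One of $m,n$ is a unit of $\mathcal O$. Accordingly, let $\gamma=(0,-1/m)$ or $\gamma=(-1/n,0)$. Then $(\gamma,\gamma)=0$ and $(\gamma,\alpha)=1$.

The substitution $\rho(z)=zE_\gamma(z)$ defines a map

$$\iota:B\to V_\Pi\otimes\mathcal O,\qquad b\mapsto b\,e^\alpha .$$

Its values are integral by (A), since $E_\gamma=E_\lambda^{\,c}$ with $\lambda\in\Pi$ and $c\in\mathcal O$, and all $\binom cj$ lie in $\mathcal O$.

The operators $\gamma(j)$ commute with one another, and $[L_k,\gamma(-j)]=j\gamma(k-j)$. So for $k\ge1$, the operator $L_k$ acts on $\mathbb Q[\gamma(-1),\gamma(-2),\dots]e^\alpha$ as the derivation $\gamma(-j)\mapsto j\gamma(k-j)$. Here $\gamma(0)$ is read as $1$, and $\gamma(i)$ as $0$ for $i>0$. This derivation sends $\log E_\gamma$ to

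$$z^k\Big(1+\sum_{j\ge1}\gamma(-j)z^j\Big)=z^{k+1}\rho'/\rho .$$

Therefore $L_k\iota=\iota\delta_k$.

For $v\in V_{mn}\otimes\mathcal O$, the vector $v_\alpha=(1\otimes\iota)\tilde v\in W\otimes\mathcal O$ is thus primary, of weight $(mn+1)-mn=1$. It depends $\mathcal O\mathbb M$-linearly on $v$. Define $w_{-\alpha}$ in the same way, using $-\gamma$.

Every term of $v_\alpha$ and of $w_{-\alpha}$ is killed by $\gamma(j)$ for all $j>0$. Every term other than $v\otimes e^\alpha$ and $w\otimes e^{-\alpha}$ has a factor $\gamma(-j)$. Taking adjoints gives

$$(v_\alpha,w_{-\alpha})=\pm(v,w),$$

with a sign that depends only on $\alpha$.

Now $V_{mn}$ is unimodular of rank $\dim\mathfrak m_\alpha$. So the two maps $V_{mn}\otimes\mathcal O\to\mathfrak m_{\pm\alpha}$ are injective, and their images are mutually dual lattices of full rank. These images lie in $\mathfrak p_{\pm\alpha}$. Since $\mathfrak p_\alpha$ and $\mathfrak p_{-\alpha}$ pair integrally, the images equal $\mathfrak p_{\pm\alpha}$. ∎

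## 4. The Laplacian

The exterior algebra $\bigwedge\mathfrak n^+$ is finite-dimensional in each degree $(a,b)\in\Pi$. For $x\in\mathfrak n^+$, let $\varepsilon_x$ be left multiplication by $x$, and let $\theta_x$ be the derivation extending $\operatorname{ad}x$. The Chevalley–Eilenberg boundary $\partial$ is determined by

$$\partial1=0,\qquad\partial\varepsilon_x+\varepsilon_x\partial=\theta_x.\tag{4}$$

Pair $\bigwedge^2\mathfrak m$ with itself by determinants. Let $d$ be the odd derivation of $\bigwedge\mathfrak n^+$ whose values $dx\in\bigwedge^2\mathfrak n^+$ are given by

$$(dx,\,y\wedge z)=-(x,[y,z])\qquad(x\in\mathfrak n^+,\ y,z\in\mathfrak n^-).$$

This is the Chevalley–Eilenberg coboundary of $\mathfrak n^-$. Both $\partial$ and $d$ square to zero, preserve the $\Pi$-degree, and commute with $\mathbb M$.

**Lemma 3.** *The operator $\Delta=(d+\partial)^2=d\partial+\partial d$ acts in degree $(a,b)$ as the scalar $(a-1)b$.*

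*Proof.* Let $e\in\mathfrak m_\alpha$ with $\alpha=(1,n)$. We claim that for $w$ of degree $\beta=(a,b)$,

$$(d\theta_e-\theta_ed)\,w=-(\alpha,\beta)\,e\wedge w=(an+b)\,e\wedge w.\tag{5}$$

Both sides are odd derivations in $w$, so it suffices to take $w=x\in\mathfrak n^+$. For $y,z\in\mathfrak n^-$, write

$$[e,y]=y'+(e,y)\alpha,\qquad[e,z]=z'+(e,z)\alpha,\qquad y',z'\in\mathfrak n^- .$$

By invariance of the form, and because $\mathfrak n^+\perp\mathfrak m_0$,

$$(d\theta_ex,\,y\wedge z)=\big(x,\,[[e,y],z]+[y,[e,z]]\big),$$

$$(\theta_edx,\,y\wedge z)=\big(x,\,[y',z]+[y,z']\big).$$

The difference is

$$(e,y)(x,[\alpha,z])+(e,z)(x,[y,\alpha])=-(\alpha,\beta)\,(e\wedge x,\,y\wedge z),$$

which proves (5).

For degree reasons $de=0$, so $d$ anticommutes with $\varepsilon_e$. Together with (4), this gives $[\Delta,\varepsilon_e]=d\theta_e-\theta_ed$. Let $Q$ act in degree $(a,b)$ as $(a-1)b$. Since $a(b+n)-(a-1)b=an+b$, formula (5) says that $\Delta-Q$ commutes with $\varepsilon_e$.

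The operator $\Delta-Q$ also commutes with $\partial$, hence with $\theta_e$ by (4). Now $[\theta_e,\varepsilon_x]=\varepsilon_{[e,x]}$, and the elements $e$ generate $\mathfrak n^+$. So $\Delta-Q$ commutes with every $\varepsilon_x$. It kills $1$, so it is zero. ∎

We now need a lattice on which $d$ is integral. Let $\mathfrak g\subseteq\mathfrak p$ be the Lie $\mathcal O$-subalgebra generated by the $\mathfrak p_\alpha$ with $\alpha$ good, and put $\mathfrak g^+=\mathfrak g\cap\mathfrak n^+$. All degrees $(\pm1,n)$ are good. So by (C), each $\mathfrak g_\alpha$ is an $\mathbb M$-stable lattice of full rank in $\mathfrak m_\alpha$.

**Lemma 4.** *Both $\partial$ and $d$ preserve $\bigwedge_{\mathcal O}\mathfrak g^+$.*

*Proof.* This is clear for $\partial$. Let $\mathfrak g^*\subset\mathfrak m$ be the graded dual lattice of $\mathfrak g$. Invariance gives $[\mathfrak g^*,\mathfrak g]\subseteq\mathfrak g^*$. Lemma 2 gives $\mathfrak g^*_\alpha=\mathfrak g_\alpha=\mathfrak p_\alpha$ for good $\alpha$.

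We claim that $[\mathfrak g^*,\mathfrak g]\subseteq\mathfrak g$. Let $y\in\mathfrak g^*_\beta$. If $\beta$ is good, then $y\in\mathfrak g$. Otherwise $\alpha+\beta$ is good for every good $\alpha$, so

$$[y,\mathfrak p_\alpha]\subseteq\mathfrak g^*_{\alpha+\beta}=\mathfrak g_{\alpha+\beta}.$$

Thus the derivation $\operatorname{ad}y$ sends the generators of $\mathfrak g$ into $\mathfrak g$, which proves the claim.

For $x\in\mathfrak g^+$ and $y,z\in\mathfrak g^*\cap\mathfrak n^-$, it follows that $(dx,y\wedge z)=-([x,y],z)\in\mathcal O$. Letting $y,z$ run through the basis dual to a homogeneous basis of $\mathfrak g^+$, we get $dx\in\bigwedge^2\mathfrak g^+$. ∎

**Proof of Theorem 2.** Suppose $\ell\nmid(a-1)b$. By Lemmas 3 and 4, the map $d+\partial$ is an $\mathcal O\mathbb M$-isomorphism between the even and odd parts of $(\bigwedge\mathfrak g^+)_{a,b}$. So, in $\operatorname{Rep}_{\mathcal O}(G)\otimes\mathbb Q$, the $p^aq^b$ coefficient of

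$$\sum_{i,m,n}(-1)^i\big({\textstyle\bigwedge^i}\mathfrak g^+\big)_{m,n}\,p^mq^n=\exp\Big(-\sum_{m\ge1}\sum_n c_{m,n}\,p^mq^n\Big)\tag{6}$$

vanishes. Here, by (1),

$$c_{m,n}=\sum_{k\mid\gcd(m,n)}\frac1k\,\psi^k(\mathfrak g_{m/k,\,n/k}).$$

The condition $\ell\nmid(a-1)b$ depends only on $(a,b)$ modulo $\ell$. The vanishing therefore survives multiplication of (6) by a power series in $p^\ell$ and $q^\ell$. So we may delete from the exponent all terms with $n>0$ and $\ell\mid\gcd(m,n)$.

In the remaining terms with $n>0$, every degree $(m/k,n/k)$ is good. By Lemma 2, $\mathfrak g_{m/k,n/k}\cong V_{mn/k^2}\otimes\mathcal O$.

For $m>0\ge n$, the only nonzero $\mathfrak g_{m,n}$ is the trivial module $\mathfrak g_{1,-1}\cong\mathcal O$. So the terms with $n\le0$ are exactly $\frac1m p^mq^{-m}$.

What remains in the exponent is therefore the image of $-\sum_m p^mF_\ell^{[m]}$. ∎

## 5. One prime suffices

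Let $I_\ell$ be the kernel of $\operatorname{Rep}_{\mathbb Z}(G)\to\operatorname{Rep}_{\mathbb Z_{(\ell)}}(G)$.

**Lemma 5.** *Let $G\ne1$, let $A$ be a subring of $\operatorname{Rep}_{\mathbb Z}(G)$, and let $\phi:A\to\mathbb C$ be a ring homomorphism. Then $\phi(A\cap I_\ell)=0$ for some prime $\ell$ dividing $|G|$.*

*Proof.* Suppose that for each prime $\ell$ dividing $|G|$ there is $x_\ell\in A\cap I_\ell$ with $\phi(x_\ell)\ne0$. Each of these elements has character zero. For a prime $\ell$ not dividing $|G|$, the $\mathbb Z_{(\ell)}G$-lattices are projective by Maschke's argument, and so are determined by their characters [CR, §32]. Any one of the chosen elements then lies in $I_\ell$. So we have such an $x_\ell$ for every prime $\ell$.

Write $x_\ell=[M_\ell^0]-[M_\ell^1]$. Every $\mathbb Z_{(\ell)}G$-lattice is the localization of a $\mathbb ZG$-lattice. After adding a common summand, we may therefore assume that $M_\ell^0$ and $M_\ell^1$ become isomorphic over $\mathbb Z_{(\ell)}$. Clearing denominators gives $G$-maps

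$$u_\ell:M^0_\ell\to M^1_\ell,\qquad v_\ell:M^1_\ell\to M^0_\ell$$

whose two composites both equal an integer $r_\ell$ prime to $\ell$.

No prime divides all the $r_\ell$. Hence there are a finite set $\Sigma$ of primes and integers $c_\ell$ with $\sum_{\ell\in\Sigma}c_\ell r_\ell=1$.

The odd endomorphism $D_\ell=c_\ell u_\ell+v_\ell$ of $M_\ell^0\oplus M_\ell^1$ has square $c_\ell r_\ell$. On the $\mathbb Z/2$-graded tensor product of these modules over $\ell\in\Sigma$, with the usual sign rule, the $D_\ell$ anticommute. So their sum is an odd $G$-endomorphism with square $1$.

The even and odd parts of the tensor product are therefore isomorphic. This means that $\prod_{\ell\in\Sigma}x_\ell=0$, contradicting $\prod_{\ell\in\Sigma}\phi(x_\ell)\ne0$. ∎

**Proof of Theorem 1.** Let $A$ be the preimage of $\operatorname{Rep}^\natural_R(G)$ under base change $\operatorname{Rep}_{\mathbb Z}(G)\to\operatorname{Rep}_R(G)$. Base change commutes with exterior powers, so $A$ contains every $\psi^k(V_n)$. Pull $\phi$ back to $A$ and extend it to $A\otimes\mathbb Q$.

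Suppose $G\ne1$. Choose $\ell$ by Lemma 5 and put $f^{[m]}=\phi(F_\ell^{[m]})$. Conditions (Q1)–(Q3) for $f=T_\phi$ can be read off from (2).

By Theorem 2, the $p^aq^b$ coefficient of $\exp\big(-\sum p^mF_\ell^{[m]}\big)$ lies in $(A\cap I_\ell)\otimes\mathbb Q$ when $\ell\nmid(a-1)b$. It is therefore killed by $\phi$. This is (Q4) for exponent $\ell$. Since $\ell$ divides $|G|$, it implies (Q4) for exponent $|G|$.

If $G=1$, then $\phi$ is the rank on $A=\mathbb Z$. Take $f^{[m]}=\sum_n\operatorname{rank}(c_{m,n})q^n$ in (6). The dimension formula in (C) gives (Q1)–(Q3), and Lemma 3 gives (Q4) whenever $(a-1)b\ne0$. ∎

## 6. Remarks on convergence

This section is not needed for Theorems 1 and 2.

**Our series are subseries of those in [CU].** The series $T_\phi^{[m]}$ of [CU, Definition 5.5] has $q^n$ coefficient

$$\sum_{k\mid\gcd(m,n)}\frac1k\,\phi\big(\psi^k(\mathfrak m^{\mathbb Z}_{m/k,\,n/k}\otimes R)\big),$$

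where $\mathfrak m^{\mathbb Z}$ is the image of $P\cap W$ in $\mathfrak m$. We have $\mathfrak m^{\mathbb Z}\otimes\mathcal O=\mathfrak p$. So Lemma 2 gives $\psi^k(\mathfrak m^{\mathbb Z}_{i,j})-\psi^k(V_{ij})\in I_\ell$ for good $(i,j)$.

Whenever $T_\phi^{[m]}$ is defined, our $f^{[m]}$ is therefore obtained from it by deleting the terms with $n>0$ and $\ell\mid\gcd(m,n)$. Nothing is deleted if $G=1$. Deleting terms preserves convergence on $0<|q|<1$.

**Convergence holds in finite representation type.** Suppose that $\mathbb ZG$ or $RG$ has only finitely many indecomposable lattices. This covers $R=\mathbb C$ with any $G$. It also covers any $R$ with $G$ cyclic of prime order or of order $4$ or $6$, which are the examples treated in [CU].

Since $\mathbb C$ is divisible, $\phi$ extends additively to the corresponding Green ring. By finiteness, the extension satisfies $|\phi(X)|\le C\operatorname{rank}X$ for some constant $C$ and all lattices $X$.

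Newton's formula writes $\psi^k(V_n)$ as a difference of lattices of rank $O_k\big((\operatorname{rank}V_n)^k\big)$. Also $\operatorname{rank}V_n=e^{O(\sqrt n)}$. So the coefficients of $f^{[m]}$ are bounded by $e^{O_m(\sqrt n)}$, and every $f^{[m]}$ is holomorphic on the upper half-plane.
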